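\documentclass[12pt]{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[all]{xy}
\usepackage{longtable}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ct}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}_4}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\w}{\bar{\omega}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CHO}{\overline{CH}}
\DeclareMathOperator{\ChO}{\overline{Ch}}
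\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\charact}{char}

\title{Generically split varieties\\ and torsors on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the criterion of Petrov and Semenov \cite{PS} for a
projective homogeneous variety over an arbitrary field to be generically split,
and recover their classification. The original proof rests on a theorem of Gille
\cite{Gi97} about groups split by extensions of coprime degrees, which is
established type by type. We replace it by a degree count for a single torsor on
the projective line, the same in all types and all characteristics.
\end{abstract}

\section{Chow rings of parabolic subgroups}

\begin{ntt}\label{notation}
Throughout, $k$ is a field and $G_0$ is a split simple group over $k$. We choose
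a split maximal torus, a Borel subgroup and a parabolic subgroup
$T\subset B\subset P$ in $G_0$, and write $H_0$ for the derived group of the Levi
subgroup of $P$. The weight lattice and the root lattice of a root system are
denoted by $\Lambda$ and $\Lambda_r$. Fundamental weights $\w_i$ are numbered as
in Bourbaki.

Let $E$ be a $G_0$-torsor over $k$ with class $\gamma\in H^1(k,G_0)$. Put
$$
G={}_\gamma G_0,\qquad X=E/P={}_\gamma(G_0/P),\qquad Y=E/B={}_\gamma(G_0/B).
$$
Thus $Y$ is the variety of Borel subgroups of $G$. One calls $X$
{\it generically split} if $G$ splits over $k(X)$.

A point of $E$ over an algebraically closed field $\Omega\supset k$ identifies
$Y_\Omega$ with $(G_0/B)_\Omega$. The resulting map $\CH^*(Y)\to\CH^*(G_0/B)$ is
independent of the point, because $G_0(\Omega)$ acts trivially on the Chow ring.
Its image is denoted by $\CHO^*(Y)$. When a prime $p$ is fixed, $\Ch^*$ and
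$\ChO^*$ have the same meaning with coefficients in $\ff_p$.
\end{ntt}

\begin{ntt}\label{groth}
A character $\chi$ of $T$ defines a line bundle on $P/B$; let $c(\chi)$ be its
first Chern class. Following Grothendieck \cite{Gr58}, we note that {\it the
pull-back $\CH^*(P/B)\to\CH^*(P)$ is onto, and its kernel is the ideal generated
by the classes $c(\chi)$.} Indeed, let $U$ be the unipotent radical of $B$. Then
$P\to P/U$ is a tower of affine bundles, and $P/U\to P/B$ is the fibre product of
the line bundles attached to a basis of characters, with their zero sections
removed. So the claim follows from homotopy invariance and localization.

As a variety, $P$ is the product of $H_0$, a split torus and an affine space.
Hence we may identify $\CH^*(P)$ with $\CH^*(H_0)$.
\end{ntt}

\begin{lem}\label{fibre}
Let $Z$ be the generic fibre of $Y\to X$, and let $\Omega$ be an algebraic closure
of $k(X)$. The composition $\CHO^*(Y)\to\CH^*(G_0)\to\CH^*(P)$ is onto if and only
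if $\CH^*(Z)\to\CH^*(Z_\Omega)$ is onto. Both maps are onto if $X$ is generically
split.
\end{lem}

\begin{proof}
Choose a point of $E(\Omega)$ above the generic point of $X$. It identifies
$Z_\Omega\subset Y_\Omega$ with $(P/B)_\Omega\subset(G_0/B)_\Omega$, so the
pull-backs form a commutative diagram
$$
\xymatrix{
\CH^*(Y)\ar[r]\ar@{>>}[d]&\CH^*(G_0/B)\ar[r]\ar[d]&\CH^*(G_0)\ar[d]\\
\CH^*(Z)\ar[r]&\CH^*(P/B)\ar@{>>}[r]&\CH^*(P).
}
$$
The left vertical arrow is onto by localization. Let $R\subset\CH^*(P/B)$ be the
image of $\CH^*(Z)$. For the equivalence we must show that if $R$ maps onto
$\CH^*(P)$, then $R=\CH^*(P/B)$.

The graded subring $R$ contains every $c(\chi)$, since $\chi$ and the $B$-torsor
$E\to Y$ define a line bundle on $Y$. If $R$ maps onto $\CH^*(P)$, then
by~\ref{groth}
$$
\CH^d(P/B)=R^d+\sum_\chi c(\chi)\CH^{d-1}(P/B),
$$
and $R^d=\CH^d(P/B)$ follows by induction on $d$.

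Finally, $Z$ is the variety of Borel subgroups of a parabolic subgroup of
$G_{k(X)}$. If $G_{k(X)}$ is split, then the Bruhat cells of $Z$ are defined over
$k(X)$, and $\CH^*(Z)\to\CH^*(Z_\Omega)$ is onto.
\end{proof}

Taking for $E$ the trivial torsor, we see that $\CH^*(G_0)\to\CH^*(P)$ is always
onto.

\begin{ntt}[The map $\sigma$ and the $J$-invariant]\label{jinv}
Fix a prime $p$. For $d\ge1$ let $I^d(V)$ be the quotient of $\Ch^d(V)$ by the
span of the products of two classes of positive degree. By induction on the
degree, a graded subalgebra of $\Ch^*(V)$ is the whole algebra if and only if it
maps onto every $I^d(V)$.

By Kac \cite{Kc85},
$$
\Ch^*(G_0)=\ff_p[x_1,\ldots,x_r]/(x_1^{p^{k_1}},\ldots,x_r^{p^{k_r}}),
\qquad \deg x_i=d_i,\quad d_1\le\ldots\le d_r,
$$
and the degrees $d_i>1$ are pairwise distinct. So $\dim I^d(G_0)\le1$ for $d>1$.
Let $e_1\le\ldots\le e_s$ be the degrees in a minimal system of homogeneous
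generators of $\Ch^*(H_0)=\Ch^*(P)$. Then $I^d(P)\ne0$ exactly when $d$ is one of
the $e_m$. Since $I^d(G_0)\to I^d(P)$ is onto,
\begin{equation}\label{iso}
I^{e_m}(G_0)\to I^{e_m}(P)\quad\text{is an isomorphism if }e_m>1.
\end{equation}
For such $m$, let $\sigma(m)$ be the unique index with $d_{\sigma(m)}=e_m$.

Order the monomials in the $x_i$ first by degree, and then by the exponent of the
last variable in which they differ. The {\it $J$-invariant}
$J_p(G)=(j_1(G),\ldots,j_r(G))$ of \cite{PSZ08} is defined as follows: $j_i(G)$ is
the least $j\ge0$ such that the image of $\ChO^*(Y)$ in $\Ch^*(G_0)$ contains
$x_i^{p^j}$ plus a combination of smaller monomials. If $d_i>1$, then all
monomials of degree $d_i$ other than $x_i$ are products, and are smaller than
$x_i$. Therefore, for $d_i>1$,
\begin{equation}\label{jzero}
j_i(G)=0\iff\ChO^{d_i}(Y)\to I^{d_i}(G_0)\text{ is onto}.
\end{equation}
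\end{ntt}

\section{Splitting fields of anisotropic groups}

\begin{ntt}\label{facts}
We use two general facts, valid over any field.
\begin{itemize}
\item[(i)] A Zariski locally trivial torsor on $\pp^1$ under a split reductive
group is induced from $\mathcal O(1)$ by a cocharacter of a split maximal torus.
This is the theorem of Grothendieck and Harder \cite{Gr57,Ha68}; see also
\cite[Theorem~0.1]{MaT16}.
\item[(ii)] The greatest common divisor of the degrees of the closed points of a
smooth variety does not change if only points with separable residue field are
counted \cite[Theorem~9.2]{GLL13}. This is needed only over imperfect fields.
\end{itemize}
\end{ntt}

\begin{lem}\label{line}
Let $M$ be an anisotropic adjoint semisimple group of inner type over a field $K$.
If $M$ splits over a separable extension $F/K$ of degree $n$, then
$n\Lambda\subset\Lambda_r$ for the root system of $M$.
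\end{lem}

\begin{proof}
Let $\lambda$ be a cocharacter of a split maximal torus of $M_F$, and let $\omega$
be a dominant weight. Since $M$ is adjoint, the cocharacters form the lattice dual
to $\Lambda_r$. So it suffices to prove that $n\langle\omega,\lambda\rangle\in\zz$.

\smallskip
{\it Step 1: a torsor on $\pp^1$.}
Write $F=K(a)$, and let $K_s\supset F$ be a separable closure. The $n$ embeddings
of $F$ into $K_s$ over $K$ carry $(a,\lambda)$ to pairs $(a_i,\lambda_i)$,
$1\le i\le n$, with the $a_i$ distinct. Each $\lambda_i$ is conjugate to $\lambda$
under $M(K_s)$, because $M$ is of inner type. Put
$$
a_0=\infty,\qquad g_0=1,\qquad g_i=\lambda_i(t-a_i)\in M(K_s(t))\quad(1\le i\le n).
$$
Cover $\pp^1_{K_s}$ by the open sets $U_i=\pp^1\setminus\{a_j\mid j\ne i\}$,
$0\le i\le n$, and let $\mathcal E$ be the $M$-torsor with transition functions
$g_i^{-1}g_j$. A global section of $\mathcal E$ is an element $h\in M(K_s(t))$
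such that $g_i^{-1}h$ is regular on $U_i$ for all $i$. Likewise, with
$\mathfrak m=\Lie M_{K_s}$, a global section of the adjoint bundle is an element
$v\in\mathfrak m\otimes K_s(t)$ such that $\Ad(g_i^{-1})v$ is regular on $U_i$ for
all $i$.

\smallskip
{\it Step 2: $\mathcal E$ is trivial.}
Let $\mathfrak q\subset\mathfrak m$ be the space of values $v(\infty)$ of the
global sections of the adjoint bundle. The Galois group of $K_s/K$ permutes the
pairs $(a_i,g_i)$, so it preserves $\mathfrak q$.

By~\ref{facts}(i), $\mathcal E$ is induced from $\mathcal O(1)$ by a cocharacter
$\mu$. The adjoint bundle is then $\bigoplus_j\mathfrak m_j\otimes\mathcal O(j)$,
where the $\mathfrak m_j$ are the weight spaces of $\mu$. Hence $\mathfrak q$ is
conjugate to $\bigoplus_{j\ge0}\mathfrak m_j$, and so $\mathfrak q=\Lie Q$ for a
parabolic subgroup $Q$ of $M_{K_s}$. In any characteristic a parabolic subgroup is
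determined by its Lie algebra: two parabolic subgroups share a maximal torus, and
each is determined by its roots with respect to that torus. Thus $Q$ is Galois
stable, that is, defined over $K$. Since $M$ is anisotropic, $Q=M$. Therefore
$\mu=0$, and $\mathcal E$ has a global section $h$.

\smallskip
{\it Step 3: the degree.}
Let $V$ be the irreducible representation with highest weight $\omega$ of the
simply connected cover of $M_{K_s}$. Put $N=\dim V$, and let
$\rho\colon M_{K_s}\to\PGL(V)$ be the induced homomorphism. The weights $\nu$ of
$V$ lie in $\omega+\Lambda_r$, and their sum with multiplicities is zero. So
$\rho\circ\lambda$ lifts to the cocharacter of $\GL(V)$ acting by
$z^{\langle\nu-\omega,\lambda\rangle}$ on the weight space of $\nu$, and this lift
has determinant $z^{-N\langle\omega,\lambda\rangle}$. By conjugacy, each
$\rho\circ\lambda_i$ has a lift with the same determinant.

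Let $f\in K_s(t)^\times$ be the determinant of a matrix representing $\rho(h)$;
it is well defined up to $N$-th powers. At each point of $U_i$ the element
$\rho(g_i^{-1}h)$ is represented by a matrix invertible over the local ring.
Hence, modulo $N$, the order of $f$ is $0$ at every closed point of $U_0$, and is
$-N\langle\omega,\lambda\rangle$ at each of $a_1,\ldots,a_n$. The divisor of $f$
has degree zero, so $nN\langle\omega,\lambda\rangle\in N\zz$.
\end{proof}

\begin{lem}\label{split}
Let $G$ be a simple group of inner type over a field $K$ whose variety of Borel
subgroups has a zero-cycle of degree $1$. Then either $G$ is split, or $G$ is
anisotropic of type $\Gt$, $\F$ or $\E_8$.
\end{lem}

\begin{proof}
A group of inner type with a Borel subgroup is split. So, by~\ref{facts}(ii), $G$
splits over finite separable extensions whose degrees have greatest common
divisor~$1$.

Suppose that $G$ is not split. Let $M$ be the adjoint group of a Levi subgroup of
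a minimal parabolic subgroup of $G$. It is nontrivial, anisotropic and of inner
type, and it splits over every field that splits $G$. Lemma~\ref{line} gives
$\Lambda=\Lambda_r$ for $M$, so each component of its Dynkin diagram is $\Gt$,
$\F$ or $\E_8$. None of these is a proper subdiagram of a connected Dynkin
diagram. Hence $M$ is the adjoint group of $G$.
\end{proof}

\begin{rem}
Passing from $K(a)$ to the $t$-line is the idea of Springer's theorem on odd
degree extensions \cite{Sp52}, and torsors over the line also enter Gille's norm
principle \cite{Gi97}. Step~2 is a case of the known triviality of torsors on
$\pp^1$ under an anisotropic group which are trivial at a rational point (see
\cite{RR84,Gi02}). The group $Q$ comes from the Harder--Narasimhan reduction,
cf.\ \cite[Theorem~0.4]{MaT16}. We do not know an earlier source for
Lemma~\ref{line}. Lemma~\ref{split} is contained in
\cite[Th\'eor\`eme~C]{Gi97}; only its proof is different here.
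\end{rem}

\section{Generically split varieties}

The following criterion is \cite[Theorem~2.1]{PS}. The degenerate case $P=G_0$,
where $X$ is a point, is discussed in Remark~\ref{point}.

\begin{thm}\label{main}
In the notation of~\ref{notation} and~\ref{jinv}, with $P$ a proper parabolic
subgroup, the following are equivalent:
\begin{enumerate}
\item $X$ is generically split;
\item $\CHO^*(Y)\to\CH^*(G_0)\to\CH^*(P)$ is onto;
\item for each prime $p$, the map $\ChO^1(Y)\to\Ch^1(G_0)\to\Ch^1(P)$ is onto, and
$j_{\sigma(m)}(G)=0$ whenever $e_m>1$.
\end{enumerate}
\end{thm}

\begin{proof}
1$\Rightarrow$2. This is part of Lemma~\ref{fibre}.

2$\Rightarrow$1. By Lemma~\ref{fibre} the class of a point of $Z_\Omega$ comes
from $Z$. Since $Z$ is closed in $Y_{k(X)}$, the latter has a zero-cycle of
degree~$1$. The group $G_{k(X)}$ is isotropic, as it has a parabolic subgroup of
the type of $P$. By Lemma~\ref{split} it is split.

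2$\Leftrightarrow$3. The abelian group $\CH^*(P)$ is finitely generated
by~\ref{groth}, so condition~2 can be checked modulo every prime $p$.
By~\ref{jinv} it says that $\ChO^d(Y)\to I^d(P)$ is onto for all $p$ and all
$d\ge1$. For $d=1$ this is the first half of condition~3. For $d>1$ the target is
zero unless $d=e_m$ for some $m$, and then surjectivity means
$j_{\sigma(m)}(G)=0$ by \eqref{iso} and \eqref{jzero}.
\end{proof}

\begin{rem}\mbox{}
\begin{itemize}
\item In \cite{PS} the inequality in condition~3 is printed as $d_m>1$. It is to
be read as $e_m>1$, the range in which $\sigma$ is defined.
\item The generic fibre and the implications 1$\Rightarrow$2$\Rightarrow$3 are as
in \cite{PS}. For the converse, that paper compares the $J$-invariant of $G$ with
that of the derived Levi subgroup over $k(X)$, and then applies
\cite[Proposition~3.9(3)]{PS10}. Behind this stand a result of \cite{PSZ08}
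relating $J_p$ to degrees of splitting fields, and Gille's theorem; see
\cite[Proposition~4.3(4)]{PS07}. None of these is used above, and only the
definition of the $J$-invariant is needed.
\end{itemize}
\end{rem}

\begin{rem}\label{point}
Let $P=G_0$. Properness of $P$ was used only to know that $G_{k(X)}$ is isotropic.
So the proof works unchanged outside the types $\Gt$, $\F$ and $\E_8$.

In type $\Gt$ (resp.\ $\F$), $G$ is the automorphism group of an octonion
(resp.\ Albert) algebra $A$. The identity component $G'$ of the group preserving
the norm of $A$ has inner type $\D_4$ (resp.\ $\E_6$), and splits over every field
that splits $G$. Under condition~2, Lemma~\ref{split} therefore shows that $G'$ is
split. Its closed orbit in $\pp(A)$ then contains a line defined over $k$, so the
section of this orbit by the trace zero hyperplane has a rational point. That
section is the variety of parabolic subgroups of $G$ of type $1$ (resp.\ $4$).
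Thus $G$ is isotropic, and the proof applies again.

In type $\E_8$, the implication 2$\Rightarrow$1 for $P=G_0$ is Serre's question
\cite[\S2.4]{Se95} on torsors with a zero-cycle of degree $1$. We make no claim
about it. It is outside the proof in \cite{PS} as well, since the splitting
criterion used there excludes components of type $\E_8$.
\end{rem}

It remains to read off the classification \cite[Theorem~2.3]{PS}. Let $A_l$ be the
Tits algebra of $G$ attached to $\w_l$. For $\PGO^+_{2n}$ we take for $x_1$ and
$x_2$ the images of $\w_1$ and $\w_n$; if $n$ is odd, then $x_1=0$ and $j_1(G)=0$.

\begin{thm}\label{table}
Let $G_0$ be adjoint, and let $P$ be the maximal parabolic subgroup of type $i$.
Then $X$ is generically split exactly under the following conditions, where $*$
stands for an arbitrary value.

{\small
\begin{longtable}{l|l|l}
$G_0$&$i$&condition\\\hline
$\PGL_n$&any&$\gcd(\exp A_1,i)=1$\\
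$\PGSp_{2n}$&any&$i$ odd or $G$ split\\
$\mathrm O^+_{2n+1}$&any&$j_m(G)=0$ for $1\le m\le(n+1-i)/2$\\\hline
$\PGO^+_{2n}$&$i<n-1$ odd&$[A_{n-1}]=0$ or $[A_n]=0$, and\\
&&$j_m(G)=0$ for $2\le m\le(n+2-i)/2$\\
&$i<n-1$ even&$j_m(G)=0$ for $1\le m\le(n+2-i)/2$\\
&$n-1$, $n$ ($n$ odd)&none\\
&$n-1$ ($n$ even)&$[A_1]=0$ or $[A_n]=0$\\
&$n$ ($n$ even)&$[A_1]=0$ or $[A_{n-1}]=0$\\\hline
$\E_6$&$3,5$&none\\
&$2,4$&$J_3(G)=(0,*)$\\
&$1,6$&$J_2(G)=(0)$\\\hline
$\E_7$&$2,5$&none\\
&$3,4$&$J_2(G)=(0,*,*,*)$\\
&$6$&$J_2(G)=(0,0,*,*)$\\
&$1$&$J_2(G)=(0,0,0,*)$\\
&$7$&$J_2(G)=(*,0,*,*)$, $J_3(G)=(0)$\\\hline
$\E_8$&$2,3,4,5$&none\\
&$6$&$J_2(G)=(0,*,*,*)$\\
&$1$&$J_2(G)=(0,0,*,*)$\\
&$7$&$J_2(G)=(0,*,*,*)$, $J_3(G)=(0,*)$\\
&$8$&$J_2(G)=(0,0,0,*)$, $J_3(G)=(0,*)$\\\hline
$\F$&$1,2,3$&none\\
&$4$&$J_2(G)=(0)$\\\hline
$\Gt$&$1,2$&none
\end{longtable}
}
\end{thm}

\begin{proof}
We spell out the two halves of condition~3 of Theorem~\ref{main}.

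\smallskip
{\it Degree $1$.} Let $\beta\colon\Lambda\to\mathrm{Br}(k)$, $\w_l\mapsto[A_l]$, be
the Tits homomorphism; it vanishes on $\Lambda_r$. By \cite{MT95}, the subgroup
$\CHO^1(Y)$ of $\CH^1(G_0/B)=\Lambda$ is $\ker\beta$. By~\ref{groth} we have
$\CH^1(G_0)=\Lambda/\Lambda_r$ and $\CH^1(P)=\Lambda/(\Lambda_r+\zz\w_i)$. So the
conditions in degree $1$, taken for all $p$, say that
\begin{equation}\label{tits}
\ker\beta+\zz\w_i=\Lambda.
\end{equation}
In type $\A$ this reads $\gcd(\exp A_1,i)=1$. In the other types it is automatic
if $\w_i$ generates $\Lambda/\Lambda_r$, and two cases remain.

The first is $\w_i\in\Lambda_r\ne\Lambda$. It occurs for $\B_n$ with $i<n$, for
$\Ct_n$ with $i$ even, for $\D_n$ with $i<n-1$ even, for $\E_6$ with $i=2,4$, and
for $\E_7$ with $i=1,3,4,6$. Here \eqref{tits} means $\beta=0$. Since
$\Lambda/\Lambda_r$ is a $p$-group, this holds if and only if $\ker\beta$ maps
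onto $\Ch^1(G_0)$, that is, if and only if the entries of $J_p(G)$ in degree $1$
vanish. In type $\Ct_n$ it holds if and only if $G$ is split.

In the second case the type is $\D_n$ and $\w_i$ has order $2$ in the group
$\Lambda/\Lambda_r=\{0,\w_1,\w_{n-1},\w_n\}$. Then \eqref{tits} says that $\beta$
kills one of the two nonzero classes different from that of $\w_i$. For odd
$i<n-1$ these are $\w_{n-1}$ and $\w_n$, and the condition implies $j_2(G)=0$.

\smallskip
{\it Degrees greater than $1$.} For $d>1$ we have $I^d(P)=I^d(P/B)$
by~\ref{groth}. The variety $P/B$ is the product of the complete flag varieties of
the components of the Dynkin diagram with the vertex $i$ removed. By the K\"unneth
formula, the degrees $e_m>1$ are obtained by collecting those of the components,
whatever the isogeny type. According to \cite{Kc85}, the degrees greater than $1$
are as follows; there are none in types $\A$ and $\Ct$, or for other primes.
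$$
\begin{array}{l|l|l|l}
&p=2&p=3&p=5\\\hline
\B_l,\ \D_{l+1}&\text{odd }d,\ 3\le d\le l&&\\
\Gt&3&&\\
\F,\ \E_6&3&4&\\
\E_7&3,5,9&4&\\
\E_8&3,5,9,15&4,10&6
\end{array}
$$
The components which can contribute are these:
\begin{itemize}
\item $\B_{n-i}$ in $\B_n$, where $d_m=2m-1$;
\item $\D_{n-i}$ in $\D_n$ for $i<n-1$, where $d_m=2m-3$ for $m\ge2$;
\item $\D_5$ in $\E_6$ for $i=1,6$, and $\B_3$ in $\F$ for $i=4$;
\item $\D_6$, $\D_5$, $\E_6$ in $\E_7$ for $i=1,6,7$ respectively;
\item $\D_7$, $\D_5$, $\E_6$, $\E_7$ in $\E_8$ for $i=1,6,7,8$ respectively.
\end{itemize}
The vanishing of the entries of $J_p(G)$ in the degrees of these components,
together with \eqref{tits}, is the condition in the table.
\end{proof}

\begin{rem}
For $\charact k\ne p$, some rows of the table are also given in a second form in
\cite{PS}. As there, the two forms agree because of the following inequalities
from \cite[Table~4.13]{PSZ08}, which do not involve $X$: $j_2\ge j_3\ge j_4$ for
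adjoint $\E_7$ and $p=2$; $j_1\ge j_2\ge j_3$ for $\E_8$ and $p=2$; and
$j_1\ge j_2$ for $\E_8$ and $p=3$.
\end{rem}

\end{document}
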